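# Cliques and Independent Sets in Random Hypergraphs: Sum-of-Squares Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power of the sum-of-squares (SoS) hierarchy for certifying bounds on the independence number of the random $d$-uniform hypergraph with $n$ vertices and edge probability $p$. Constant-level certificates are known to reach $\sqrt n\,p^{-1/d}$ up to logarithmic factors. For every $d\ge3$ and $n^{-d/2}\le p\le 1/2$, we prove that improving this bound by a factor $n^{\varepsilon}$ requires level $\Omega(\min\{(\log n/p)^{1/(d-1)},n^{c\varepsilon}\})$. The first term is optimal, since the hierarchy is exact at a level of that order. In particular, the SoS level needed for hypergraphic planted clique below the $\sqrt n$ threshold is $\Theta((\log n)^{1/(d-1)})$. This answers the SoS question of Luo and Zhang, and shows that the problem is strictly easier for SoS than planted clique in graphs. The proof inverts the moment matrix as a power series and uses no random matrix norm bounds.

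## 1 Introduction

The planted clique problem is one of the main sources of computational lower bounds in high-dimensional statistics. Among the strongest evidence for its hardness is the theorem of Barak, Hopkins, Kelner, Kothari, Moitra and Potechin [1]: the sum-of-squares (SoS) hierarchy needs level $\Omega(\log n)$ to rule out a clique of size $n^{1/2-\varepsilon}$ in a random graph.

For tensor data, the corresponding assumption is the hardness of *hypergraphic planted clique* (HPC) detection. It underlies lower bounds for tensor PCA, high-order clustering and related problems [2, 12, 13], but the evidence for it is much thinner. In their open problem paper, Luo and Zhang [12] asked whether it can be supported by lower bounds against further classes of algorithms, including SoS (their Challenge 2). They also asked how its hardness compares with that of ordinary planted clique (their Challenge 3).

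We study these questions at all edge densities. Let $H\sim\mathcal G_d(n,p)$ contain each $d$-subset of $[n]$ independently with probability $p$. A vertex set is *independent* if it contains no edge, and $\alpha(H)$ is the largest size of such a set. At $p=1/2$, complementation turns independent sets into cliques. The goal is to certify an upper bound on $\alpha(H)$, which is $O((\log n/p)^{1/(d-1)})$ with high probability.

Efficient certificates are far weaker than this. Improving on Guruswami, Kothari and Manohar [5], Kothari, Louis, Paul and Raghavendra [8] recently showed that SoS of degree $2d$ certifies
$$\alpha(H)\le \sqrt n\,p^{-1/d}(\log n)^{O(1)}\qquad (p\ge n^{-d/2}).\tag{1}$$
They conjectured that $\sqrt n\,p^{-1/d}$ is the computational threshold, and proved a lower bound against low-degree polynomials at this scale. To our knowledge, no matching SoS lower bound was known for any $d\geq3$, even at $p=1/2$.

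Such a bound does not follow from the graph case. Fixing $d-2$ vertices reduces the hypergraph problem to the graph problem, which transfers algorithms to hypergraphs but does not transfer lower bounds. In addition, the existing proofs for graphs rely on intricate decompositions into graph matrices, and sparse graphs required substantial further work [6, 9].

In this paper we prove the matching SoS lower bound for every $d$ and every density. Fix $\varepsilon\in(0,1/2)$. The level needed to certify $\alpha(H)<k$ falls into three regimes.

1. **Above the threshold.** If $k\ge n^{1/2+\varepsilon}p^{-1/d}$, a constant level suffices by (1).
2. **Below the threshold, dense case.** If $k=\frac12n^{1/2-\varepsilon}p^{-1/d}$ and $p\ge n^{-\omega}$ for a small constant $\omega>0$, the level needed is $\Theta((\log n/p)^{1/(d-1)})$. This is the order of $\alpha(H)$ itself.
3. **Below the threshold, sparse case.** For the same $k$ and $n^{-d/2}\le p<n^{-\omega}$, the level needed is at least $n^{\Omega(1)}$.

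Several lines of work are closely related. For $d=2$, SoS lower bounds were proved in [1, 14, 15] for dense graphs and in [6, 9] for sparse graphs. Our proof also covers $d=2$, but the new content is $d\ge3$. For HPC, lower bounds against low-degree polynomials and the Metropolis algorithm appear in [13].

Our candidate solution comes from the pseudo-calibration method of [1]. In the sparse case it needs a quiet planted model. Such a model was constructed in [8], and we use a centered model for the same purpose. Expanding polynomials of the data in the latent variables is an idea from the low-degree estimation bounds of Schramm and Wein [16] and Sohn and Wein [17]; see also the almost orthonormal bases of [3].

What is new here is the proof of positivity. We view the random moment matrix as one deterministic operator on low-degree functions of $H$, and show that this operator stays invertible on a complex disc of signal strengths. Cauchy's estimate then gives an approximate inverse for the random matrix, and positivity follows by continuity.

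Section 2 defines the relaxation and the candidate solution. Section 3 states the main bounds, and Section 4 applies them to HPC. Section 5 discusses what remains open. The proofs are in Section 6, with three technical lemmas proved in the Appendix.

## 2 Sum-of-Squares Relaxation: Methodology

### 2.1 Notation and Preliminaries

The integer $d\ge2$ is fixed. Constants $C,c>0$ depend only on $d$ unless stated otherwise. We write $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $A^\top$ for the transpose *without* conjugation.

Let $\mathcal E$ be the family of all $d$-subsets of $[n]$. For $\beta\subseteq\mathcal E$, let $V(\beta)$ be the union of its members, and let $\deg_\beta(i)$ be the number of members containing $i$. For a vector $z$ and $S\subseteq[n]$, put $z_S=\prod_{i\in S}z_i$ and $z_\beta=\prod_{e\in\beta}z_e$.

Let $\theta=\sqrt{p/(1-p)}\le1$, and define
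$$\chi_e=\begin{cases}\theta,&e\notin H,\\-1/\theta,&e\in H,\end{cases}\qquad \chi_\beta=\prod_{e\in\beta}\chi_e .$$
Under $\mathcal G_d(n,p)$, the $\chi_\beta$ are orthonormal and $\mathbb E\chi_e^3=\theta-1/\theta$.

### 2.2 The Relaxation and a Candidate Solution

The level-$t$ (degree-$2t$) SoS relaxation of the independence number is
$$\vartheta_t(H)=\max\Big\{\sum_{i=1}^n y_{\{i\}}:\ y_\emptyset=1,\ \ y_S=0\text{ if $S$ contains an edge of }H,\ \ (y_{I\cup J})_{|I|,|J|\le t}\succeq0\Big\},\tag{2}$$
where $y$ is indexed by sets of size at most $2t$. It satisfies $\vartheta_t(H)\ge\vartheta_{t+1}(H)\ge\alpha(H)$. We build a feasible point in three steps.

**Step 1 (Planted model).** For $u\in(0,1)$, put $r=u^2$. Let $x_1,\dots,x_n$ be i.i.d. Bernoulli with mean $r/(1+r)$, and set
$$z_i=(1+r)x_i-r\in\{1,-r\}.$$
Then $x_iz_i=x_i$, $\mathbb Ez_i=0$ and $\mathbb Ez_i^2=r$. More generally,
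$$\mathbb Ez_i^j=\mu_j:=\frac{r+(-r)^j}{1+r}\qquad(j\ge1).$$
Given $x$, include each edge $e$ independently with probability $p(1-z_e)$. The density of this model with respect to $\mathcal G_d(n,p)$ is
$$\Lambda(x,H)=\prod_{e\in\mathcal E}(1+\theta\chi_ez_e).$$

**Step 2 (Moments).** Define
$$y_S(u)=\mathbb E_x[x_S\Lambda(x,H)]=\Big(\frac r{1+r}\Big)^{|S|}\sum_{\beta\subseteq\mathcal E}\theta^{|\beta|}\chi_\beta\prod_{i\in V(\beta)\setminus S}\mu_{\deg_\beta(i)}.\tag{3}$$
This extends analytically to complex $|u|<1$, and the term indexed by $\beta$ is $O(u^{2|S\cup V(\beta)|})$ as $u\to0$. If $S$ contains an edge $e\in H$, then $x_S(1+\theta\chi_ez_e)=0$, so $y_S\equiv0$.

**Step 3 (Truncation).** Let $\hat y_S(u)$ be the Taylor polynomial of $y_S(u)$ of degree $L$. The candidate solution is $\hat y_S(u_0)/\hat y_\emptyset(u_0)$, with $L$ and $u_0$ given in (5) below. It satisfies the linear constraints in (2), so the main task is to prove positivity.

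## 3 Sum-of-Squares Limits: Lower and Upper Bounds

**Theorem 1 (Lower Bound).** *For every $d\ge2$ there is $c>0$ with the following property. Suppose that $0<\varepsilon\le1$, that $n^{-d/2}\le p\le1/2$, and that the integer $t\geq 1$ satisfies*
$$t\le c\,\varepsilon\cdot\min\Big\{\Big(\frac{\varepsilon\log n}{p}\Big)^{1/(d-1)},\ n^{c\varepsilon}\Big\}.\tag{4}$$
*Then, for $H\sim\mathcal G_d(n,p)$, with probability at least $1-n^{-\varepsilon/4}$,*
$$\vartheta_t(H)\ge\tfrac12\,n^{1/2-\varepsilon}\,p^{-1/d}.$$

**Remark 1.** The parameter $\varepsilon$ may depend on $n$. For fixed $t$ we may take $\varepsilon=o(1)$, so the exponents of both $n$ and $p$ in (1) are optimal for SoS. If $p\le(t\log n)^{-d}$, the choice $n^{\varepsilon}=(t\log n)^C$ gives $\vartheta_t(H)\ge\sqrt n\,p^{-1/d}(t\log n)^{-O(1)}$. For $d=2$ and $p=1/2$, condition (4) becomes $t\le c\varepsilon^2\log n$, which is the trade-off of [1].

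**Remark 2.** Deleting edges cannot decrease $\vartheta_t$. Hence for $p<n^{-d/2}$, the value remains at least $\frac12n^{1-\varepsilon}$ up to a level polynomial in $n$, for fixed $\varepsilon$.

The matching upper bound on the level is standard (see [10] for graphs). We include its short proof.

**Proposition 1 (Upper Bound).** *If $t\ge\alpha(H)$, then $\vartheta_t(H)=\alpha(H)$. Moreover, with $s=\lceil(2d^d\log n/p)^{1/(d-1)}\rceil$, we have $\mathbb P(\alpha(H)\ge s)\le n^{-s}$.*

Together, these results give the second and third regimes of the Introduction.

**Corollary 1.** *Fix $\varepsilon\in(0,1/2)$, and let $t^*\leq\infty$ be the least level with $\vartheta_t(H)<\frac12n^{1/2-\varepsilon}p^{-1/d}$. There is $\omega=\omega(d,\varepsilon)>0$ such that, with probability tending to one,*
$$t^*\asymp\Big(\frac{\log n}p\Big)^{1/(d-1)}\ \text{ if }n^{-\omega}\le p\le\tfrac12,\qquad t^*\ge n^{\omega/d}\ \text{ if }n^{-d/2}\le p<n^{-\omega}.$$
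*The implied constants depend only on $d$ and $\varepsilon$.*

## 4 Computational Limits for Hypergraphic Planted Clique

In HPC detection, one observes either $H\sim\mathcal G_d(n,1/2)$, or such a hypergraph with a clique planted on $k$ random vertices. The risk of a test is the sum of its two error probabilities. The *level-$t$ SoS test* accepts the null hypothesis exactly when the relaxation rules out a $k$-clique, that is, when $\vartheta_t(\bar H)<k$ for the complement $\bar H$.

**Corollary 2 (SoS Level for HPC).** *Fix $d\ge2$ and $\tau\in(0,1/4)$, and let $n^\tau\le k\le n^{1/2-\tau}$. There are $c_1,C_1>0$, depending on $d$ and $\tau$, such that the risk of the level-$t$ SoS test tends to $1$ if $t\le c_1(\log n)^{1/(d-1)}$, and tends to $0$ if $t\ge C_1(\log n)^{1/(d-1)}$.*

So no constant level solves HPC below the $\sqrt n$ threshold, which answers the SoS part of Challenge 2 in [12]. The corollary also answers Challenge 3 within SoS: the level needed drops strictly each time $d$ increases.

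For general algorithms, the exhaustive search recalled in [12] has the following elementary consequence. The Strongish Planted Clique Hypothesis [11] asserts that, for some $\delta\in(0,1/2)$, no algorithm running in time $n^{o(\log n)}$ detects a planted clique of size $\lceil n^\delta\rceil$ in $\mathcal G_2(n,1/2)$ with both error probabilities at most $1/3$.

**Proposition 2.** *Assume this hypothesis, and fix $d\ge3$ and $\tau>0$. Then no randomized polynomial-time oracle algorithm solves that planted clique problem for every oracle that solves HPC, with $m$ vertices and clique size $k(m)\ge m^\tau$, at risk $m^{-\omega(1)}$.*

## 5 Discussions

We have shown that $\sqrt n\,p^{-1/d}$ is the SoS threshold for the independence number of a random hypergraph, up to a factor $n^{o(1)}$. We have also found the order of the level needed to pass this threshold whenever $p\geq n^{-\omega}$. These are unconditional statements about the hierarchy (2). They do not prove hardness for all polynomial-time algorithms.

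Two refinements are left open. First, the dependence on $\varepsilon$ in (4) is not optimized. For $p=1/2$, the Lovász–Schrijver analysis for graphs [4] suggests that $\vartheta_t=\sqrt n\,2^{-\Theta(t^{d-1})}$. Second, as in [1], the size of the set enters (2) through the objective. For graphs, Pang [15] also imposed the equation $\sum_ix_i=k$, and it would be interesting to do so here.

## 6 Proofs

### 6.1 Proof of Theorem 1

Set
$$\lambda=n^{-\varepsilon/4},\quad w=n^{1/4},\quad u_1=\frac{\lambda}{w\,\theta^{1/d}},\quad u_0=\lambda u_1,\quad L=\Big\lceil\frac{140t}{\varepsilon}\Big\rceil,\quad D=2L.\tag{5}$$
Since $n^{-d/2}\le p\le\theta^2\le2p$, we have $u_1\le\lambda$. Since $D\le282t/\varepsilon$, condition (4) with $c$ small gives
$$D^d\le\lambda^{-1/4},\qquad\exp(\theta^2D^{d-1})\le\lambda^{-1/4}.\tag{6}$$
Also, (4) and $t\ge1$ force $n^{c\varepsilon}\ge2$, so $\lambda\le2^{-1/(4c)}$. We may therefore assume that $\lambda$ and $1/n\le\lambda^4$ are below any given constant depending on $d$. The proof has five steps.

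**Step 1. The moment matrix as an operator.** Let $\mathcal I(H)$ be the family of independent sets of $H$ of size at most $t$. Let $q_I=(1-p)^{\binom{|I|}{d}}$ be the probability that $I$ is independent. Define
$$M(u)_{IJ}=\sqrt{q_Iq_J}\;u^{-|I|-|J|}\,y_{I\cup J}(u),\qquad I,J\in\mathcal I(H).$$
By (3), $M(u)=\sum_{j\geq0}u^jM_j$ is analytic for $|u|<1$.

We claim that $M_0=\mathrm{Id}$. If $I\neq J$, then $2|I\cup J|>|I|+|J|$, so $(M_0)_{IJ}=0$. On the diagonal only the terms with $V(\beta)\subseteq I$ contribute, and they give $q_I\prod_{e\subseteq I}(1+\theta\chi_e)=1$.

Let $\mathcal H$ be the Hilbert space of random vectors $v(H)\in\mathbb C^{\mathcal I(H)}$, with $\|v\|^2=\mathbb E\sum_I|v_I(H)|^2$. Random matrices indexed by $\mathcal I(H)$ act on $\mathcal H$ by pointwise multiplication.

Call a pair $(S,\beta)$ *admissible* if no member of $\beta$ is contained in $S$. Its *level* is $|S|$ and its *size* is $|S\cup V(\beta)|$. For an admissible pair of level at most $t$, let $\psi_{S,\beta}$ be the random vector whose $S$-coordinate is $q_S^{-1/2}\chi_\beta$ when $S\in\mathcal I(H)$, and whose other coordinates vanish. These vectors form an orthonormal basis of $\mathcal H$. Let $\mathcal H_m$ be the span of those of size at most $m$.

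**Lemma 1.** *For all $j,m\ge0$, we have $M_j\mathcal H_m\subseteq\mathcal H_{m+j}$.*

Let $G(u)$ be the matrix, in this basis, of the compression of $M(u)$ to $\mathcal H_D$. It is deterministic. To a coefficient vector $v\in\mathcal H_D$, associate the function
$$f(x,H)=\sum_{S,\beta}v_{S,\beta}\,u^{-|S|}x_S\,\chi_\beta .$$
Recall that $y_{I\cup J}=0$ unless both $I$ and $J$ are independent. Hence, for real $u\in(0,1)$ and two such vectors,
$$v^\top G(u)v'=\mathbb E_x\mathbb E_H[\Lambda ff'].\tag{7}$$

**Step 2. A factorization of $G$.** For one edge $e$, the Gram matrix of $\{1,\chi_e\}$ under the weight $1+\theta\chi_ez_e$ is
$$\begin{pmatrix}1&\theta z_e\\\theta z_e&1+(\theta^2-1)z_e\end{pmatrix}=\begin{pmatrix}1&0\\\theta z_e&1\end{pmatrix}\begin{pmatrix}1&0\\0&(1-z_e)(1+\theta^2z_e)\end{pmatrix}\begin{pmatrix}1&\theta z_e\\0&1\end{pmatrix}.$$
Write $f=\sum_\beta f_\beta(x)\chi_\beta$ and take the tensor product over all edges. This gives
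$$\mathbb E_H[\Lambda ff']=\sum_{\gamma\subseteq\mathcal E}g_\gamma F_\gamma F'_\gamma,\tag{8}$$
where
$$g_\gamma=\prod_{e\in\gamma}(1-z_e)(1+\theta^2z_e),\qquad F_\gamma=\sum_{\delta:\,\delta\cap\gamma=\emptyset}\theta^{|\delta|}z_\delta f_{\gamma\cup\delta}.$$

We express (8) in the functions
$$\varphi_{S,\beta}(x)=\prod_{i\in S\cap V(\beta)}\frac{x_i}u\ \prod_{i\in S\setminus V(\beta)}\frac{z_i}u .$$
If $(S,\gamma)$ is not admissible, then $g_\gamma\varphi_{S,\gamma}=0$. Let $\mathcal K$ be the coordinate space indexed by all admissible pairs of size at most $D$, of any level. Let $\iota:\mathcal H_D\to\mathcal K$ be the inclusion. We define three matrices.

*(a) The matrix $B:\mathcal H_D\to\mathcal H_D$.* In each monomial $u^{-|S|}x_S\chi_\beta$, substitute $x_i/u=(z_i/u+u)/(1+r)$ for every $i\in S\setminus V(\beta)$. This defines $B$, with $f=\sum_{S,\beta}(Bv)_{S,\beta}\,\varphi_{S,\beta}\chi_\beta$.

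*(b) The matrix $A:\mathcal H_D\to\mathcal K$.* To obtain the column of $(S,\beta)$, consider every $\delta\subseteq\beta$ and put $\gamma=\beta\setminus\delta$. Expand $\theta^{|\delta|}z_\delta\varphi_{S,\beta}$ in the functions $\varphi_{S',\gamma}$, and discard the terms for which $(S',\gamma)$ is not admissible.

The expansion is done one vertex at a time. Factors at vertices outside $V(\delta)$ do not change. For $i\in V(\delta)$, put $j=\deg_\delta(i)$ and $\nu_j=(1-(-r)^j)/(1+r)$. The factor at $i$ expands as follows, and the last column names the resulting choices in order.

| Position of $i$ | Expansion | Names |
|---|---|---|
| $i\in S,\ i\in V(\gamma)$ | $z_i^jx_i/u=x_i/u$ | kept |
| $i\in S,\ i\notin V(\gamma)$ | $z_i^jx_i/u=\frac1{1+r}\cdot\frac{z_i}u+\frac u{1+r}$ | kept; lowered |
| $i\notin S,\ i\in V(\gamma)$ | $z_i^j=(1-(-r)^j)u\cdot\frac{x_i}u+(-r)^j$ | raised; passive |
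| $i\notin S,\ i\notin V(\gamma)$ | $z_i^j=\nu_ju\cdot\frac{z_i}u+\mu_j$ | raised; erased |

The set $S'$ is obtained from $S$ by deleting the lowered vertices and adding the raised ones. The size never increases. By construction, $g_\gamma F_\gamma=g_\gamma\sum_{S'}(ABv)_{S',\gamma}\,\varphi_{S',\gamma}$.

*(c) The matrix $\Gamma:\mathcal K\to\mathcal K$.* It is block diagonal in $\gamma$, with entries $\mathbb E_x[g_\gamma\varphi_{S,\gamma}\varphi_{S',\gamma}]$.

By (7) and (8), for real $u\in(0,1)$,
$$G=B^\top A^\top\Gamma AB.\tag{9}$$
The entries of $A$ and $B$ are analytic in $|u|<1$. So are those of $\Gamma$, by (14) below. Hence (9) holds throughout this disc.

Let $W$ be the diagonal matrix that multiplies the coordinate $(S,\beta)$ by $w^{|S|}$. The next two lemmas hold for all complex $|u|\le u_1$.

**Lemma 2.** *The matrix $B$ is invertible, $\|B^{\pm1}\|\le n^{3t}$, and $\|\Gamma-\mathrm{Id}\|\le C\lambda^{1/2}$.*

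**Lemma 3.** *We have $\|W(A-\iota)W^{-1}\|\le C\lambda^{1/2}$.*

**Step 3. Invertibility on a complex disc.** Let $|u|\le u_1$. Put $A_0=\iota^\top A$, and let $\Pi_>$ be the projection of $\mathcal K$ onto the levels above $t$. By Lemma 3, $A_0$ is invertible and $\|WA_0^{\pm1}W^{-1}\|\le2$. Therefore $\|A_0^{\pm1}\|\le2w^t$.

Write $A=(\iota+R)A_0$, where
$$R=\Pi_>AA_0^{-1}=(W^{-1}\Pi_>)\cdot W(A-\iota)W^{-1}\cdot WA_0^{-1}W^{-1}\cdot W .$$
The first factor has norm at most $w^{-t-1}$. The last factor acts on $\mathcal H_D$ and has norm at most $w^t$. Thus $\|R\|\le C\lambda^{1/2}$.

By Lemma 2, the matrix $K=(\iota+R)^\top\Gamma(\iota+R)$ satisfies $\|K-\mathrm{Id}\|\le1/2$. Since $G=(A_0B)^\top K(A_0B)$, we conclude that $G(u)$ is invertible and
$$\|G(u)^{\pm1}\|\le8w^{2t}n^{6t}\le n^{7t}.$$
By Cauchy's estimate,
$$\text{the $j$-th Taylor coefficients of }G\text{ and }G^{-1}\text{ have norm at most }n^{7t}u_1^{-j}.\tag{10}$$

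**Step 4. Positivity.** Let $\hat M(u)$ be defined like $M(u)$, with $\hat y$ in place of $y$. Let $\Pi_a$ be the projection onto the coordinates $I$ with $|I|=a$. It preserves every $\mathcal H_m$. Then
$$\hat M(u)=\sum_{i=0}^Lu^i\hat M_i,\qquad\hat M_i=\sum_{\substack{0\le a,b\le t\\a+b\le L-i}}\Pi_aM_i\Pi_b .$$
In particular, $\hat M_i=M_i$ for $i\le L':=L-2t$.

For each $H$, let $\sum_ju^jN_j$ be the formal inverse of $M(u)$. Thus $N_0=\mathrm{Id}$ and $N_j=-\sum_{i=1}^jM_iN_{j-i}$. With $\hat N(u)=\sum_{j\le L'}u^jN_j$, we have
$$\hat M(u)\hat N(u)-\mathrm{Id}=\sum_{\substack{i\le L,\ j\le L'\\i+j>L'}}u^{i+j}\hat M_iN_j.\tag{11}$$

Fix $T$ with $|T|\le t$, and let $i\le L$ and $j\le L'$. By Lemma 1 and induction, $N_j\psi_{T,\emptyset}\in\mathcal H_{t+j}$. The recursion for this vector never leaves $\mathcal H_D$, so it is the $j$-th Taylor coefficient of $G(u)^{-1}\psi_{T,\emptyset}$. Since $t+j+i\le D$, Lemma 1 also shows that $M_i$ agrees on $\mathcal H_{t+j}$ with the $i$-th Taylor coefficient of $G$. Hence (10) gives
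$$\|\hat M_iN_j\psi_{T,\emptyset}\|\le(t+1)^2n^{14t}u_1^{-i-j}.$$
There are at most $(n+1)^t$ sets $T$, so
$$\mathbb E\|\hat M_iN_j\|_{\rm F}\le\Big(\sum_{|T|\le t}q_T\|\hat M_iN_j\psi_{T,\emptyset}\|^2\Big)^{1/2}\le n^{16t}u_1^{-i-j}.$$
Now use (11), $u_0=\lambda u_1$ and $L'\ge136t/\varepsilon$:
$$\mathbb E\sup_{0\le u\le u_0}\|\hat M(u)\hat N(u)-\mathrm{Id}\|_{\rm F}\le n^{16t}\sum_{k>L'}(k+1)\lambda^k\le n^{16t}\lambda^{L'/2}\le n^{-t}.$$

By Markov's inequality, with probability at least $1-n^{-t}$, the matrix $\hat M(u)$ is invertible for *every* $u\in[0,u_0]$. It is real, symmetric and continuous in $u$, and $\hat M(0)=\mathrm{Id}$. No eigenvalue can cross zero, so $\hat M(u_0)\succ0$.

The rows and columns of $(\hat y_{I\cup J}(u_0))_{|I|,|J|\le t}$ indexed by non-independent sets vanish. The remaining block is congruent to $\hat M(u_0)$. Hence this matrix is positive semidefinite.

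**Step 5. The objective value.** Put $\psi_0=\psi_{\emptyset,\emptyset}$. Each of $B$, $A$ and $\Gamma$ fixes $\psi_0$, so $G\psi_0=B^\top\xi$ with $\xi=A^\top\psi_0$. By Lemma 3,
$$\|W^{-1}\xi\|=\|(WAW^{-1})^\top\psi_0\|\le2 .$$
From the definition of $B$,
$$(B^\top\xi)_{\emptyset,\beta}=\xi_{\emptyset,\beta},\qquad|(B^\top\xi)_{\{i\},\beta}|\le2|\xi_{\{i\},\beta}|+2|u||\xi_{\emptyset,\beta}|.$$
Therefore, on the circle $|u|=u_1$, the level-$0$ part of $G\psi_0$ has norm at most $2$. Its level-$1$ part has norm at most $4w+4u_1\sqrt n\le8u_1\sqrt n/\lambda$.

The coordinates of $M(u)\psi_0$ at levels $0$ and $1$ are $y_\emptyset(u)$ and $y_{\{i\}}(u)/u$. By Lemma 1, $M(u)\psi_0$ and $G(u)\psi_0$ have the same Taylor coefficients up to order $L$. Write $y_S(u)=\sum_ju^jy_{S,j}$. Cauchy's estimate and the Cauchy–Schwarz inequality give, for $j\le L$,
$$\|y_{\emptyset,j}\|_{L^2}\le2u_1^{-j},\qquad\Big\|\sum_iy_{\{i\},j}\Big\|_{L^2}\le8n\lambda^{-1}u_1^{2-j}.$$
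By (3), $y_\emptyset=1+O(u^2)$ and $y_{\{i\}}=u^2+O(u^4)$. Summing the remaining coefficients at $u=u_0$ yields
$$\|\hat y_\emptyset(u_0)-1\|_{L^2}\le4\lambda^2,\qquad\Big\|\frac{\sum_i\hat y_{\{i\}}(u_0)}{nu_0^2}-1\Big\|_{L^2}\le16\lambda.\tag{12}$$

By Chebyshev's inequality, both deviations in (12) are at most $1/10$, except with probability $C\lambda^2$. Combine this with Step 4. With probability at least $1-n^{-t}-C\lambda^2\ge1-\lambda$, the candidate solution is feasible and
$$\vartheta_t(H)\ge\tfrac9{11}\,nu_0^2=\tfrac9{11}\,n^{1/2-\varepsilon}\theta^{-2/d}\ge\tfrac12\,n^{1/2-\varepsilon}p^{-1/d}.$$
This proves Theorem 1. $\square$

### 6.2 Proof of Proposition 1

Let $t\ge\alpha(H)$, so that $\mathcal I(H)$ consists of all independent sets. Let $y$ be feasible for (2). Möbius inversion gives real numbers $\pi(T)$, for $T\in\mathcal I(H)$, such that
$$y_S=\sum_{T\in\mathcal I(H),\,T\supseteq S}\pi(T)$$
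for every independent $S$. The identity also holds for non-independent $S$, where both sides vanish.

The moment matrix on $\mathcal I(H)$ therefore equals $Z\,\mathrm{diag}(\pi)Z^\top$, where $Z_{IT}=1\{I\subseteq T\}$ is invertible. Hence $\pi\ge0$. Also $\sum_T\pi(T)=y_\emptyset=1$, so $\sum_iy_{\{i\}}=\sum_T|T|\pi(T)\le\alpha(H)$.

Finally, since $s\geq d$, a union bound gives
$$\mathbb P(\alpha(H)\ge s)\le n^s\exp\big(-p(s/d)^d\big)\le n^{-s}.\qquad\square$$

### 6.3 Proofs of Corollaries 1 and 2 and Proposition 2

For Corollary 1, take $\omega=\frac12\min\{c\varepsilon,\frac12-\varepsilon\}$ and let $n$ be large. If $p\ge n^{-\omega}$, the minimum in (4) is its first term, and the integer $s$ of Proposition 1 is below $\frac12n^{1/2-\varepsilon}$. Theorem 1 and Proposition 1 then give the two bounds on $t^*$. If $p<n^{-\omega}$, the minimum in (4) is at least $n^{\omega/(d-1)}$, and Theorem 1 applies.

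For Corollary 2, the test never errs under the alternative, because $\vartheta_t(\bar H)\ge\alpha(\bar H)\geq k$. Under the null hypothesis, $\bar H\sim\mathcal G_d(n,1/2)$. Apply Theorem 1 with $\varepsilon=\tau/2$ for the first claim, and Proposition 1 for the second.

For Proposition 2, consider the test that searches a hypergraph on $m$ vertices for a clique of size $\lceil(4d^d\log m)^{1/(d-1)}\rceil$. By Proposition 1, its risk is $m^{-\omega(1)}$. A polynomial-time algorithm on inputs with $n$ vertices makes only queries with $m\le n^{O(1)}$. Using this test as the oracle would solve planted clique in time $n^{O((\log n)^{1/(d-1)})}=n^{o(\log n)}$, contrary to the hypothesis. $\square$

## Appendix: Proofs of Technical Lemmas

We use the following form of the Schur test. Suppose a matrix $E$ is a sum of terms, each of which places one coefficient in one position. Suppose each column receives at most $R_1$ terms, and in each row the squared moduli of the coefficients sum to at most $R_2$. The Cauchy–Schwarz inequality in each row gives
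$$\|E\|\le\sqrt{R_1R_2}.\tag{13}$$

### A.1 Proof of Lemma 1

By (3), $(M_j)_{IJ}$ is a linear combination of functions $\chi_\gamma$ for which the set $U=I\cup J\cup V(\gamma)$ satisfies $2|U|-|I|-|J|\le j$. Since $|U|\ge|I|$, this implies $|U\setminus J|\le j$.

The corresponding contribution to $M_j\psi_{J,\beta}$ is supported on the coordinate $I$. It depends only on edges inside $U\cup V(\beta)$. This set contains $I$ and has at most $|J\cup V(\beta)|+j$ elements. So the contribution is a combination of basis vectors of at most that size. $\square$

### A.2 Proof of Lemma 2

The inverse of $B$ is given by the substitution $z_i/u=(1+r)x_i/u-u$. Both $B$ and $B^{-1}$ are block diagonal in $\beta$. Their blocks have dimension at most $(n+1)^t$ and entries of modulus at most $2^t$. Hence $\|B^{\pm1}\|\le(2n+2)^t\le n^{3t}$.

For $\Gamma$, fix $\gamma$ and put $U=V(\gamma)$. The variables $z_i/u$ with $i\notin U$ are independent of $g_\gamma$, centered and of unit variance. So $\Gamma$ splits further into blocks according to $S\setminus U$. Each block is indexed by the family $\mathcal T$ of subsets of $U$ that contain no member of $\gamma$.

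Let $g_\gamma(T)$ be the value of $g_\gamma$ when $T$ is the support of $x$ in $U$. It vanishes unless $T\in\mathcal T$. This support has probability $u^{2|T|}(1+r)^{-|U|}$, so the block equals
$$(1+r)^{-|U|}\,Q^\top\mathrm{diag}\big(g_\gamma(T)\big)_{T\in\mathcal T}\,Q,\qquad Q_{T,T'}=1\{T'\subseteq T\}\,u^{|T\setminus T'|}.\tag{14}$$
The matrix $Q$ is a principal submatrix of the $|U|$-th tensor power of $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. Hence $\|Q-\mathrm{Id}\|\le(1+|u|)^D-1$.

For $T\in\mathcal T$ and $e\in\gamma$, we have $|z_e|\le|r|$, and so $|(1-z_e)(1+\theta^2z_e)-1|\le|r|$. Since $|\gamma|\le D^d$, it follows that $|g_\gamma(T)-1|\le\exp(D^d|r|)-1$. By (6) and $|u|\le\lambda$, each factor in (14) is within $C\lambda^{1/2}$ of the identity. $\square$

### A.3 Proof of Lemma 3

A *term* of $A$ consists of an input $(S,\beta)$, a set $\delta\subseteq\beta$, and a choice from the table at every vertex of $V(\delta)$, such that the output $(S',\gamma)$ is admissible. Since $\mu_1=0$, we may assume that every erased vertex has degree at least two in $\delta$.

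Let $X,Y,Z,P$ be the sets of lowered, raised, erased and passive vertices. Put
$$a=|X|,\quad b=|Y|,\quad s=|Z|,\quad h=\sum_{i\in P}\deg_\delta(i),\quad m=a+b+2s.$$
Counting incidences in $\delta$ gives $d|\delta|\ge m$.

By the table and (6), the kept vertices contribute a total factor of modulus at most $(1-|r|)^{-D}\le2$. Each lowered or raised vertex contributes at most $2|u|$, and each erased vertex at most $4|u|^2$. So the coefficient of the term in $WAW^{-1}$ has modulus at most
$$2\,\theta^{|\delta|}\,(2|u|)^m\,|u|^{2h}\,w^{b-a}.\tag{15}$$

Put $T=S\cup Y\cup Z$. Split $\delta=\delta_1\cup\delta_2$, where $\delta_1$ consists of the edges inside $T$ and $\delta_2$ of the edges meeting $P$. We need three facts.

1. *The set $\delta_1$ consists of all members of $\beta$ inside $T$.* Otherwise some $e\in\gamma$ lies inside $T$. Its vertices belong to $V(\gamma)$, so none of them is lowered or erased. Then $e\subseteq S'$, which contradicts the admissibility of the output.
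2. *Every edge of $\delta_1$ meets $Y\cup Z$.* This holds because the input is admissible.
3. *The sets $P$ and $\delta_2$ are determined by the $h$ incidences $(i,e)$ with $i\in P$ and $i\in e\in\delta$.* Inside a given set of at most $D$ vertices, these incidences can be chosen in at most $D^{dh}$ ways.

By Fact 2, the terms with $(a,b,s,h)=(0,0,0,0)$ are exactly those with $\delta=\emptyset$, and they sum to $\iota$. Fix any other value of $(a,b,s,h)$, and apply (13) to the terms with that value.

*Columns.* Given the input, Facts 1 and 3 show that a term is determined by $X,Y,Z$ and the $h$ incidences. Hence
$$R_1\le D^{a+b+s+dh}.$$

*Rows.* Given the output, there are at most $n^{a+s}$ choices of $X$ and $Z$, and at most $D^b$ choices of $Y\subseteq S'$. These choices determine $S$ and $T$. They also determine the set $S\cup V(\beta)=S'\cup V(\gamma)\cup X\cup Z$, which has at most $D$ elements. So there are at most $D^{dh}$ choices of $P$ and $\delta_2$.

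It remains to choose $\delta_1$. By Fact 2, it is a subset of a known family of $N\le\min\{D^d,mD^{d-1}\}$ edges. It has at least $\ell=\max\{0,\lceil m/d\rceil-|\delta_2|\}$ members, and $\ell\le m$. Since $\theta\le1$,
$$\sum_{\delta_1}\theta^{2|\delta|}\le\theta^{2(\ell+|\delta_2|)}N^\ell(1+\theta^2)^N\le\theta^{2m/d}D^{dm}\exp(\theta^2mD^{d-1}).$$
Together with (15), this gives
$$R_2\le4(2|u|)^{2m}|u|^{4h}w^{2(b-a)}\,n^{a+s}D^{b+dh}\,\theta^{2m/d}D^{dm}\exp(\theta^2mD^{d-1}).$$

*Conclusion.* The choice $w=n^{1/4}$ gives $w^{b-a}n^{(a+s)/2}=w^m$. Also $(a+2b+s+dm)/2\le dm$. Therefore
$$\sqrt{R_1R_2}\le2\,\kappa^m\,(D^d|u|^2)^h,\qquad\kappa=2|u|\,w\,\theta^{1/d}D^d\exp(\theta^2D^{d-1}/2).$$
For $|u|\le u_1$, equations (5) and (6) give $\kappa\le2\lambda^{1/2}$ and $D^d|u|^2\le\lambda$. Summing over all $(a,b,s,h)\ne(0,0,0,0)$, we obtain
$$\|W(A-\iota)W^{-1}\|\le2\Big[\frac1{(1-\kappa)^2(1-\kappa^2)(1-\lambda)}-1\Big]\le C\lambda^{1/2}.\qquad\square$$
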